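\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Iw}{\mathrm{Iw}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\logNorm}{logNorm}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}

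\title{Limits of toric periods and Hida families\\ over totally real fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Extending work of Bertolini--Darmon and Mok, Ishikawa related the second derivative of the two-variable $p$-adic $L$-function of a Hilbert newform of weight $2$ to the logarithm of a global point on the associated abelian variety. We give a shorter proof of his theorem. A Hecke operator turns the Heegner divisor into a sum of differences of nearby points. On such a difference the logarithm is an ordinary integral, and this integral is a limit of values of classical automorphic forms of high weight. The proof needs no measure-valued Hida family, no indefinite integral and no formula for the $L$-invariant.
\end{abstract}

\tableofcontents

\section{Introduction}

For an elliptic curve over $\Q$ with an exceptional zero and sign $-1$, Bertolini and Darmon \cite{BD1} showed that the second derivative of the two-variable $p$-adic $L$-function on the central line is a rational multiple of the squared logarithm of a Heegner point. Mok \cite{Mo1} carried this over to totally real fields in which $p$ is inert, and Ishikawa \cite{Is} to abelian varieties of $\GL(2)$-type over such fields. This paper gives a simpler proof of Ishikawa's theorem under the same hypotheses.

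Let $F$ be a totally real field of degree $d$, let $p$ be an odd prime inert in $F$, and put $\fp=p\cO_F$. Let $f$ be a Hilbert newform of parallel weight $2$, level $\fn$ and trivial character, with Hecke field $\Q(f)$ and associated abelian variety $A/F$. Suppose that $A$ is multiplicative at $\fp$ and, when $d$ is odd, at one more prime. We can then fix a factorization
\[\fn=\fp\fn^+\fn^-\]
into pairwise coprime ideals, where $\fn^-$ is square-free and its number of prime factors is congruent to $d$ modulo $2$. Let $\alpha=\pm1$ be the eigenvalue of $T(\fp)$ on $f$.

For a quadratic (possibly trivial) Hecke character $\psi$ of $F$, let $F^\psi$ be the field it cuts out, $\epsilon(f,\psi)$ the sign of $L(s,f,\psi)$, and $L_p(s,k,\psi)$ the two-variable $p$-adic $L$-function of the Hida family through $f$. We regard $L(s,A/F,\psi)=(L(s,f^\sigma,\psi))_\sigma$ as a function with values in $\Q(f)\otimes\C$.

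\begin{thm}[Ishikawa; see Theorem \ref{main}]\label{intro}
Suppose that the conductor of $\psi$ is prime to $\fn$, that $\psi(\fp)=\alpha$ and that $\epsilon(f,\psi)=-1$. Then there are $P_\psi\in(A(F^\psi)\otimes\Q)_\psi$ and $l\in\Q(f)^\times$ with
\begin{equation}\label{formula}
\frac{d^2}{dk^2}L_p(k/2,k,\psi)\Big|_{k=2}=l\cdot\bigl(\logNorm_p^A(P_\psi)\bigr)^2 .
\end{equation}
The point $P_\psi$ is non-zero if and only if $L'(1,A/F,\psi)\ne0$, and then $(A(F^\psi)\otimes\Q)_\psi$ has dimension one over $\Q(f)$.
\end{thm}

The logarithm $\logNorm_p^A$ is the one defined in \cite{Is}; we recall it in Section \ref{s:unif}.

The proof runs as follows. Let $k$ tend to $2$ $p$-adically through large integers. Up to factors in $\Q(f)^\times$ we show
\[
\text{LHS of \eqref{formula}}=\Bigl(\lim_{k\to2}\frac{\Theta_k}{k-2}\Bigr)^2=(\text{ordinary integral})^2=\text{RHS of \eqref{formula}}.
\]
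Here $\Theta_k$ is a toric period of a classical form of weight $k$ on a definite quaternion algebra. It is attached to a CM extension $K/F$ in which $\fp$ is inert, and to a genus character $\chi$ of $K$. The first equality comes from Waldspurger's formula. The other two make up the following statement.

\begin{thm}[see Theorem \ref{inert}]\label{intro2}
If $P_\chi$ is the Heegner point on $A$ attached to $(K,\chi)$, then
\[\lim_{k\to2}\frac{\Theta_k}{k-2}=d\cdot\logNorm_p^A(P_\chi).\]
\end{thm}

In \cite{BD1}, \cite{Mo1} and \cite{Is} the corresponding step takes most of the work. There the Hida family is lifted to a measure-valued quaternionic form by a control theorem. This form is differentiated to give an indefinite integral on the $p$-adic upper half plane, the indefinite integral is compared with a multiplicative integral, and the derivative of the $T(\fp)$-eigenvalue is identified with an $L$-invariant. For elliptic curves, Hern\'andez and Molina \cite{HM} prove a more general derivative formula, using families of overconvergent modular symbols.

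Two observations replace these constructions. First, $f$ is new at $\fp$, so some Hecke operator $T$ fixes $f$ and kills all forms of weight $2$ and level $\fn/\fp$. After applying $T$, the Heegner divisor is a combination of differences of points lying over the same vertex of the Bruhat--Tits tree. The $L$-invariant does not enter the logarithm of such a difference. Second, a limit along one sequence of weights is enough, and it exists by an elementary estimate (Lemma \ref{bound}). So we also avoid constructing a square-root $p$-adic $L$-function and factorizing it.

Several ideas are taken from earlier work. The toric periods, the appearance of the logarithm as the derivative of a power of a quadratic form, and the use of auxiliary twists with $\fp$ split to obtain $l\in\Q(f)^\times$ are from \cite{BD1} and \cite{Mo1}. Removing an unwanted term by a Hecke operator is the trick of Manin and Drinfeld; in \cite{Is} it serves to produce divisors of degree zero. Lemma \ref{bound} is the usual boundedness of ordinary distributions, in the representation-theoretic form found in \cite{Em1}, and Lemma \ref{embed} is the standard passage from classical to $p$-adic automorphic forms (compare \cite{Em2}). Principal series varying with the weight are used in \cite{GR} to compute $L$-invariants.

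No result proved in \cite{Is} is used. Besides the theory needed to define the two sides of \eqref{formula} and the theory of complex multiplication, we quote the Jacquet--Langlands correspondence, the formulae of Waldspurger and Gross--Zagier, the non-vanishing theorem of Friedberg--Hoffstein, and the theorem of Kolyvagin--Logachev and Zhang. The earlier proof needs all of these too.

\begin{notation}\label{notation}
We write $\cO$ for the valuation ring of $F_\fp$, $q=p^d$, and $\N$ for the norm from $F$ to $\Q$ or from $F_\fp$ to $\Q_p$. We normalize $\ord(p)=1$ and $\log_p(p)=0$. For $y\neq0$ in a finite extension $L/\Q_p$ we put $\logNorm_p(y)=[L:\Q_p]^{-1}\log_p\N_{L/\Q_p}(y)$. We fix a field isomorphism $\C\cong\C_p$ compatible with the chosen embeddings of $\overline\Q$. All absolute values and limits are $p$-adic.

Let $G=\GL_2(F_\fp)$ and $G_0=\GL_2(\cO)$, and let $\Iw\subset G_0$ consist of the matrices that are upper triangular modulo $p$.

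Unless stated otherwise, $k$ runs through the weights
\[k=2+2m,\qquad m=(p-1)p^n,\qquad n\gg0,\]
and $k\to2$ means $n\to\infty$. Then $m\to0$ and $q^m\to0$. For $w\in\Z_p^\times$ we have $w^m=\exp(m\log_pw)$, so
\begin{equation}\label{exp}
|w^m-1|\le|m|,\qquad \Bigl|\frac{w^m-1}{m}-\log_pw\Bigr|\le|m|.
\end{equation}
The Hida family through $f$ (see \cite{Mo2}) gives newforms $f_k$ of parallel weight $k$, level $\fn^+\fn^-$ and trivial character, with $a(\fq,f_k)\to a(\fq,f)$ for all primes $\fq\nmid\fn$. Moreover $a(\fp,f_k)=\alpha_k+q^{k-1}/\alpha_k$, where $|\alpha_k|=1$ and $\alpha_k\to\alpha$.
\end{notation}

\section{Principal series on $p$-adic projective lines}

This section is local. We introduce a space $I_k$ of homogeneous functions, bound the equivariant maps out of it, and compute three limits.

\subsection{Homogeneous functions}

The group $G$ acts on non-zero column vectors $v=(v_1,v_2)\in F_\fp^2$, and on $t=v_1/v_2\in\PP(F_\fp)$ by M\"obius transformations. Let $W=\cO^2\setminus p\cO^2$. Define characters of $F_\fp^\times$ by
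\[\kappa_k(p^ru)=\alpha_k^r\,\N(u)^m\quad(u\in\cO^\times),\qquad \nu_k=\kappa_k\cdot\N^{-m}.\]
Thus $|\kappa_k|=1$, while $\nu_k$ is unramified with $\nu_k(p)=\alpha_kq^{-m}$.

Let $V_k$ be the $\C_p$-span of the functions $\prod_\sigma\sigma(v_1)^{j_\sigma}\sigma(v_2)^{2m-j_\sigma}$, where $\sigma$ runs over the embeddings $F_\fp\to\C_p$ and $0\le j_\sigma\le2m$. Let $I_k^\infty$ be the space of locally constant functions $h:F_\fp^2\setminus\{0\}\to\C_p$ with $h(cv)=\nu_k(c)^2h(v)$. We let $G$ act by
\[(gQ)(v)=\N(\det g)^mQ(g^{-1}v),\qquad (gh)(v)=\nu_k(\det g)h(g^{-1}v)\]
for $Q\in V_k$ and $h\in I_k^\infty$. The centre acts trivially on both spaces. The first is $\bigotimes_\sigma(\mathrm{Sym}^{2m}\otimes\det^{-m})$. The second is an unramified principal series, with $G_0$-fixed vector $h_k^0$ equal to $1$ on $W$.

\begin{defn}
We put $I_k=I_k^\infty\otimes V_k$ and view its elements as functions of $v$ by multiplication. This is harmless, as a non-zero element of $V_k$ vanishes on no non-empty open set. For $h\in I_k$ we then have
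\[h(cv)=\kappa_k(c)^2h(v),\qquad (gh)(v)=\kappa_k(\det g)h(g^{-1}v).\]
Since $|\kappa_k|=1$, the norm $\|h\|=\sup_{v\ne0}|h(v)|=\sup_{v\in W}|h(v)|$ is $G$-invariant. Let $e_k\in I_k$ be the function equal to $\kappa_k(v_2)^2$ if $t\in\cO$ and to $0$ otherwise.
\end{defn}

\begin{lem}\label{bound}
Let $\iota$ be a $G$-equivariant linear map from $I_k$ to an ultrametric normed $\C_p$-space on which $G$ acts by isometries. Then $\|\iota h\|\le\|\iota e_k\|\,\|h\|$ for all $h\in I_k$.
\end{lem}

\begin{proof}
Cut $h$ into its parts on $t\in\cO$ and $t\notin\cO$, and move the second part by $\sm0110$. This reduces us to the case $h=\eta(t)e_k$. Here $\eta:\cO\to\C_p$ is locally a combination of the monomials $t^j=\prod_\sigma\sigma(t)^{j_\sigma}$ with $0\le j_\sigma\le 2m$, and $\sup|\eta|=\|h\|$. For all large $r$ and all $a\in\cO$ we have a Taylor expansion
\[\eta(t)=\sum_jc_j(a)(t-a)^j\qquad(t\in a+p^r\cO),\]
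where $c_0=\eta$ and the $c_j$ are bounded functions independent of $r$. With $|j|=\sum_\sigma j_\sigma$, this says
\[h=\alpha_k^{-r}\sum_{a\bmod p^r}\ \sum_jc_j(a)\,p^{r|j|}\sm{p^r}{a}{0}{1}(t^je_k).\]
Apply $\iota$. The terms with $j=0$ have norm at most $\|h\|\,\|\iota e_k\|$. The others have norm at most $C|p|^r$, with $C$ independent of $r$. Let $r\to\infty$.
\end{proof}

\subsection{Three limits}

For $\delta\in\mathrm M_2(F_\fp)$ of trace zero, put
\[Q_{\delta,k}(v)=\N(\det(v,\delta v))^m\in V_k,\qquad h_{\delta,k}=h_k^0\otimes Q_{\delta,k}\in I_k.\]
The definitions give
\begin{equation}\label{conj}
gQ_{\delta,k}=Q_{g\delta g^{-1},k}.
\end{equation}

\begin{lem}\label{limits}
As $k\to2$, the following limits hold uniformly on $W$.
\begin{enumerate}
\item For $g\in G$, we have $ge_k\to\alpha^{\ord\det g}\mathbf 1_{g\cO}(t)$. Moreover $\|ue_k-e_k\|\le|m|$ for $u\in\Iw$.
\item If $\delta=\sm{a}{0}{0}{-a}$ with $a\in\cO^\times$, then $h_{\delta,k}\to\mathbf 1_{\cO^\times}(t)$.
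\item Let $\delta=\sm0D10$ with $D\in\cO^\times$ a non-square, let $\tau_0=\sqrt D$, and let $u\in G_0$. Then $|t-u\tau_0|=|t-\tau_0|$ for all $t\in F_\fp$, and there is a constant $c_u$ such that
\[\frac{uh_{\delta,k}-h_{\delta,k}}{m}\longrightarrow c_u+2d\,\logNorm_p\Bigl(\frac{t-u\tau_0}{t-\tau_0}\Bigr).\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) With $v'=g^{-1}v$, the value $(ge_k)(v)$ is $\kappa_k((v_2')^2\det g)$ if $t\in g\cO$, and $0$ otherwise. For $v\in W$ with $t\in g\cO$, the element $(v_2')^2\det g$ stays in a compact subset of $F_\fp^\times$. On such a set $\kappa_k\to\alpha^{\ord}$ uniformly. If $g\in\Iw$, then $g\cO=\cO$ and this element is a unit, so \eqref{exp} gives the inequality.

(2) On $W$ we have $h_{\delta,k}=\N(2av_1v_2)^m$. This is within $|m|$ of $1$ if $t\in\cO^\times$, and is divisible by $q^m$ otherwise.

(3) The linear form $\ell(v)=v_1-\tau_0v_2$ takes unit values on $W$, and $\det(v,\delta v)=v_1^2-Dv_2^2$ is its norm from $L=F_\fp(\tau_0)$ to $F_\fp$. If $(c,e)$ is the bottom row of $u$, then
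\[\frac{\ell(u^{-1}v)}{\ell(v)}=\frac{c\tau_0+e}{\det u}\cdot\frac{t-u\tau_0}{t-\tau_0}.\]
The left side and the first factor on the right are units, which proves the first claim. On $W$ we have
\[h_{\delta,k}(v)=\bigl(\N_{L/\Q_p}\ell(v)\bigr)^m,\qquad (uh_{\delta,k})(v)=\bigl(\N(\det u)\,\N_{L/\Q_p}\ell(u^{-1}v)\bigr)^m.\]
The limit now follows from \eqref{exp} and $[L:\Q_p]=2d$.
\end{proof}

\section{Automorphic forms on definite quaternion algebras}

\subsection{Forms of weight two}

Let $B/F$ be the totally definite quaternion algebra of discriminant $\fn^-$, and $R$ an Eichler order of level $\fn^+$. Identify $R_\fp$ with $\mathrm M_2(\cO)$, and write $\widehat R^\times=U^\fp\times G_0$. The space
\[X=B^\times\backslash\widehat B^\times/U^\fp F_\fp^\times\]
is compact, and $G$ acts on it on the right. Let $C(X)$ be the space of continuous functions $X\to\C_p$, with the supremum norm and the action $(g\phi)(x)=\phi(xg)$. We extend functions linearly to the space $\Q[X]$ of finite formal sums of points.

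Let $\TT$ be the commutative Hecke algebra over $\Q$ generated by the double cosets at the primes $\fq\nmid\fn$. It acts on $\Q[X]$, and on $C(X)$ by $(T\phi)(x)=\phi(Tx)$. These operators are bounded and commute with $G$. Let $\lambda_k$ and $\lambda$ be the characters of $\TT$ attached to the representations of $\mathrm{PGL}_2(\mathbb A_F)$ generated by $f_k$ and $f$. They send central double cosets to $1$, and $\lambda_k(T(\fq))=\N(\fq)^{-m}a(\fq,f_k)$. Hence
\begin{equation}\label{eigen}
\lambda_k(T)\to\lambda(T)\qquad\text{for all }T\in\TT\otimes\C_p.
\end{equation}

The space $S=C(X)^{\Iw}$ of functions on the finite set $X/\Iw$ is the space of forms of weight $2$ and level $\fp\fn^+$. It is a direct sum of $\TT$-eigenspaces. By the Jacquet--Langlands correspondence, strong multiplicity one and the theory of newforms, the $\lambda$-eigenspace is a line, and this line is not contained in $C(X)^{G_0}$. Fix a generator $\Phi$ with values in $\Q(f)$.

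The image of $\TT$ in $\mathrm{End}(S)$ is a product of number fields. From now on, $T\in\TT$ denotes a fixed lift of the idempotent of the factor through which $\lambda$ factors. It projects $S$ onto the span of the Galois conjugates of $\Phi$. The subspace $C(X)^{G_0}$ is $\TT$-stable and defined over $\Q$, and contains none of these conjugates. Therefore
\begin{equation}\label{kill}
\lambda(T)=1,\qquad T\cdot C(X)^{G_0}=0,\qquad T\cdot\Q[X/G_0]=0,
\end{equation}
the last equality being dual to the second.

\subsection{Forms of weight $k$}

Let $\pi_k$ be the Jacquet--Langlands transfer of $f_k$ to $B$, realized in complex-valued automorphic forms with trivial central character. The action of $G$ on $V_k$ extends to an algebraic action of $(B\otimes_\Q\C_p)^\times=\prod_\sigma\GL_2(\C_p)$. Through $\C\cong\C_p$ this group also contains $B_\infty^\times=(B\otimes_\Q\mathbb R)^\times$, and $V_k$ becomes the archimedean component of $\pi_k$. The actions of $G$ and $B_\infty^\times$ on $V_k$ agree on $B^\times$.

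The component of $\pi_k$ at $\fp$ is $I_k^\infty$. Indeed, $I_k^\infty$ is irreducible because $\nu_k(p)\ne\pm1,\pm q$. Evaluation at $v=(1,0)$ shows that $T(\fp)$ acts on $h_k^0$ by $\nu_k(p)+q/\nu_k(p)=q^{-m}a(\fp,f_k)$, as required.

Since $f_k$ is new of level $\fn^+\fn^-$, we obtain an isomorphism of $G\times B_\infty^\times$-modules
\begin{equation}\label{iso}
I_k^\infty\otimes V_k\ \xrightarrow{\ \sim\ }\ \pi_k^{U^\fp},\qquad h\otimes Q\mapsto\phi_{h,Q}.
\end{equation}
It is unique up to a scalar, which we choose in Theorem \ref{limit}.

\begin{lem}\label{embed}
The formula $\iota_k(h\otimes Q)(b)=\phi_{h,\,b_\fp Q}(b)$, for $b\in\widehat B^\times$, defines a non-zero $G$-equivariant map $\iota_k:I_k\to C(X)$. The algebra $\TT$ acts on its image by $\lambda_k$.
\end{lem}

\begin{proof}
For $\gamma\in B^\times\subset\widehat B^\times$, automorphy gives $\phi_{h,\gamma Q}(\gamma b)=\phi_{h,Q}(b)$. So $\iota_k(h\otimes Q)$ is left $B^\times$-invariant. For $g\in G$ we have
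\[\iota_k(h\otimes Q)(bg)=\phi_{gh,\,b_\fp gQ}(b)=\iota_k(gh\otimes gQ)(b).\]
This proves equivariance and invariance under $F_\fp^\times$. It also proves continuity, because $gh=h$ for $g$ near $1$ and the middle term is linear in $gQ$. The remaining assertions are inherited from \eqref{iso}.
\end{proof}

\subsection{The limit measures}

\begin{thm}\label{limit}
For each $x\in X$ there is a unique bounded measure $\mu_x$ on $\PP(F_\fp)$ with
\begin{equation}\label{mu}
\mu_x(g\cO)=\alpha^{\ord\det g}\,\Phi(xg)\qquad(g\in G).
\end{equation}
It has total mass zero. The maps \eqref{iso} can be scaled so that the following holds: if $h_k\in I_k$ converges uniformly on $W$ to a continuous function $\eta(t)$ on $\PP(F_\fp)$, then
\[\iota_k(h_k)(x)\longrightarrow\int\eta\,d\mu_x\qquad\text{for every }x\in X.\]
\end{thm}

\begin{proof}
By Lemma \ref{bound}, $\Phi_k=\iota_ke_k$ is non-zero. Scale it to have norm $1$. Lemmas \ref{bound} and \ref{limits}(1) give $\|u\Phi_k-\Phi_k\|\le|m|$ for $u\in\Iw$. Hence $\Phi_k$ is within $|m|$ of the element of $S$ that agrees with it on a set of representatives of $X/\Iw$.

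Choose $T_\Phi\in\TT\otimes\C_p$ acting on $S$ as the projector onto $\C_p\Phi$. As $T_\Phi$ is bounded,
\[\lambda_k(T_\Phi)\Phi_k=T_\Phi\Phi_k=c_k\Phi+o(1)\]
for some $c_k\in\C_p$. By \eqref{eigen} we have $\lambda_k(T_\Phi)\to1$. So $\Phi_k=c_k\Phi+o(1)$, and $|c_k|=\|\Phi\|^{-1}$ for large $n$. Divide $\iota_k$ by $c_k$. Then
\begin{equation}\label{norm}
\iota_ke_k\to\Phi,\qquad \|\iota_kh\|\le\|\Phi\|\,\|h\|\quad(h\in I_k).
\end{equation}

Every locally constant function on $\PP(F_\fp)$ is a finite sum $\eta=\sum_gc_g\,\alpha^{\ord\det g}\mathbf 1_{g\cO}$. Put $\eta_k=\sum_gc_g\,ge_k$ and $\iota(\eta)=\sum_gc_g\,g\Phi$. Then $\eta_k\to\eta$ uniformly on $W$ by Lemma \ref{limits}(1), and $\iota_k\eta_k\to\iota(\eta)$ by \eqref{norm}. It follows that $\|\iota(\eta)\|\le\|\Phi\|\,\|\eta\|$. Thus $\iota(\eta)$ depends only on $\eta$, and $\iota$ extends by continuity to all continuous functions. The functional $\eta\mapsto\iota(\eta)(x)$ is the measure $\mu_x$.

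By \eqref{mu}, for compact open $Y\subset\PP(F_\fp)$ we have
\begin{equation}\label{transform}
\mu_{xg}(Y)=\alpha^{\ord\det g}\mu_x(gY).
\end{equation}
So the total mass $\iota(1)$ is a $G_0$-invariant function of $x$. It is also a combination of translates of $\Phi$. Hence $\iota(1)=T\iota(1)=0$ by \eqref{kill}.

Finally, suppose $h_k\to\eta$, and let $\eta'$ be locally constant. Comparing $h_k$ with $\eta'_k$ and using \eqref{norm}, we get
\[\limsup\|\iota_kh_k-\iota(\eta)\|\le\|\Phi\|\,\|\eta-\eta'\|.\]
The right side can be made arbitrarily small.
\end{proof}

\section{Main results}

\subsection{Shimura curves and the logarithm}\label{s:unif}

Let $M/F$ be the Shimura curve of discriminant $\fp\fn^-$ and Eichler level $\fn^+$, and let $J=\Pic^0(M)$. Put $\cH=\PP(\C_p)\setminus\PP(F_\fp)$, and let $G^+\subset G$ be the subgroup where $\ord\det$ is even. The \v Cerednik--Drinfeld theorem (\cite{BC}, \cite{Va}) gives a Hecke-equivariant identification
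\[M(\C_p)=(X\times\cH)/G^+,\qquad [xg,\tau]=[x,g\tau]\quad(g\in G^+).\]
If the points $x_i$ represent $X/G^+$ and have stabilizers $\Gamma_i\subset G^+$, the geometric components of $M$ are the curves $\Gamma_i\backslash\cH$. By the Jacquet--Langlands correspondence, $\TT$ acts on $J\otimes\Q$ through its image in $\mathrm{End}(S)$, and $T$ acts as the projector onto the $f$-part $A\otimes\Q$.

We recall the definition of $\logNorm_p^A$ from \cite[\S2.4, \S4.1]{Is}, which follows \cite{Da}. Let $H_i$ be the group of $\Gamma_i$-invariant $\Z$-valued measures of total mass zero on $\PP(F_\fp)$. The Jacobian of $\Gamma_i\backslash\cH$ is, up to isogeny, the quotient of the torus $\mathrm{Hom}(H_i,\mathbb G_m)$ by a lattice. The class of $[\tau]-[\tau']$ is represented by the point
\begin{equation}\label{mult}
y:\ \mu\longmapsto\lim\prod_{Y}\Bigl(\frac{t_Y-\tau}{t_Y-\tau'}\Bigr)^{\mu(Y)},
\end{equation}
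a limit of Riemann products over partitions of $\PP(F_\fp)$ into compact open sets $Y\ni t_Y$. There is a unique endomorphism $\mathcal L_i$ of $H_i\otimes\C_p$, the $L$-invariant, such that the linear form
\[\logNorm_p\circ\,y-(\ord\circ\,y)\circ\mathcal L_i\]
on $H_i\otimes\C_p$ vanishes whenever $y$ is in the lattice. Evaluate this form at $\mu_{x_i}$ and sum over $i$. The result is a linear map $\Lambda:J(\overline\Q_p)\otimes\Q\to\C_p$, and $\logNorm_p^A$ is its restriction to $A$. Another choice of $\Phi$, or of the orientation in \eqref{mu}, multiplies $\Lambda$ by an element of $\Q(f)^\times$. This does not affect Theorem \ref{intro}.

Apart from linearity, we use only the following property of $\Lambda$.

\begin{lem}\label{tiny}
Let $x\in X$, and let $\tau,\tau'\in\overline\Q_p\setminus F_\fp$ satisfy $|t-\tau|=|t-\tau'|$ for all $t\in F_\fp$. Then
\[\Lambda\bigl([x,\tau]-[x,\tau']\bigr)=\int\logNorm_p\Bigl(\frac{t-\tau}{t-\tau'}\Bigr)d\mu_x(t).\]
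\end{lem}

\begin{proof}
Suppose first that $x=x_i$. All factors in \eqref{mult} are units, so $\ord\circ\,y=0$. The homomorphism $\logNorm_p$ is continuous on $F_\fp(\tau,\tau')^\times$ and turns the Riemann products into Riemann sums. This gives the formula.

If $x=x_ig$ with $g\in G^+$, the divisor is $[x_i,g\tau]-[x_i,g\tau']$. The function $(gt-g\tau)/(gt-g\tau')$ is a constant multiple of $(t-\tau)/(t-\tau')$, and constants do not contribute because the measures have mass zero. So the same argument applies, and we conclude by \eqref{transform}.
\end{proof}

\subsection{Heegner points and toric periods}

\begin{defn}
A pair $(\psi',\psi'')$ of quadratic characters of $F$ is \emph{admissible} if their conductors $\fc',\fc''$ are prime to each other and to $\fn$, and $\psi'\psi''$ cuts out a CM extension $K/F$ in which the primes dividing $\fn^+$ split and those dividing $\fn^-$ are inert.
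\end{defn}

For such a pair, $K/F$ has discriminant $\fc'\fc''$. The character $\chi=\psi'\circ\N_{K/F}=\psi''\circ\N_{K/F}$ is unramified, and
\begin{equation}\label{artin}
L(s,g/K,\chi)=L(s,g,\psi')L(s,g,\psi'')
\end{equation}
for every newform $g$.

Write $K=F(\delta)$, where $D=\delta^2\in F$ is a unit at $\fp$. The conditions at $\fn^+\fn^-$ allow us to embed $K$ in $B$ and to find $b\in\widehat B^\times$ with $b^{-1}\widehat\cO_Kb\subset\widehat R$. Since $\cO_{K,\fp}=\cO[\delta]$, we may choose $b_\fp$ so that
\[
\delta_0:=b_\fp^{-1}\delta b_\fp=
\begin{cases}
\sm0D10&\text{if $\fp$ is inert in $K$},\\[3pt]
\sm{\sqrt D}00{-\sqrt D}&\text{if $\fp$ splits in $K$}.
\end{cases}
\]
Let $a\in\widehat K^\times$ run over fixed representatives of $\Pic(\cO_K)$, and define
\[Z=\sum_a\chi(a)[ab]\in\Q[X],\qquad \Theta_k(\psi',\psi'')=\iota_k(h_{\delta_0,k})(Z).\]

Suppose that $\fp$ is inert in $K$. Put $\tau_0=\sqrt D$ and $z(x)=[x,\tau_0]$. By the $p$-adic description of complex multiplication (\cite[\S5]{BD2}, \cite[\S\S4.2--4.3]{Mo1}), the $z(ab)$ are CM points of conductor one. They are defined over the Hilbert class field $H_K$, and $\mathrm{Gal}(H_K/K)\cong\Pic(\cO_K)$ permutes them by translating $a$. Let $\xi$ be the rational combination of the Hodge classes of the components of $M$ that has the same degree as $z(Z)$ on each component. The \emph{Heegner point} is
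\[P_\chi=T\bigl(z(Z)-\xi\bigr)\in(A(H_K)\otimes\Q)_\chi.\]

\begin{thm}\label{inert}
If $\fp$ is inert in $K$, then
\[\lim_{k\to2}\frac{\Theta_k(\psi',\psi'')}{k-2}=d\cdot\logNorm_p^A(P_\chi).\]
\end{thm}

\begin{proof}
The algebra $\TT$ acts on the Hodge classes as it acts on the components, that is, as on $\Q[X/G^+]$. This is a quotient of $\Q[X/G_0]$, so $T\xi=0$ by \eqref{kill}. Hence $P_\chi$ is the class of $z(TZ)$.

Again by \eqref{kill}, $TZ$ has degree zero on every $G_0$-orbit in $X$. So it is a finite sum
\[TZ=\sum_jc_j\bigl([y_ju_j]-[y_j]\bigr),\qquad c_j\in\Q,\quad y_j\in X,\quad u_j\in G_0.\]
Evaluating the eigenfunction $\iota_k(h_{\delta_0,k})$ on it gives
\[\lambda_k(T)\,\frac{\Theta_k(\psi',\psi'')}{m}=\sum_jc_j\,\iota_k\Bigl(\frac{u_jh_{\delta_0,k}-h_{\delta_0,k}}{m}\Bigr)(y_j).\]
By Lemma \ref{limits}(3) and Theorem \ref{limit}, the right side tends to
\[2d\sum_jc_j\int\logNorm_p\Bigl(\frac{t-u_j\tau_0}{t-\tau_0}\Bigr)d\mu_{y_j}(t).\]
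Since $z(y_ju_j)=[y_j,u_j\tau_0]$, Lemma \ref{tiny} shows that this equals $2d\,\Lambda(P_\chi)$. Finally $\lambda_k(T)\to1$ and $k-2=2m$.
\end{proof}

\begin{prop}\label{split}
If $\fp$ splits in $K$, then $\Theta_k(\psi',\psi'')\to(1-\alpha\psi'(\fp))\,\Phi(Z)$.
\end{prop}

\begin{proof}
By Lemma \ref{limits}(2) and Theorem \ref{limit}, the limit is
\[\sum_a\chi(a)\mu_{ab}(\cO\setminus p\cO)=\sum_a\chi(a)\Bigl(\Phi(ab)-\alpha\,\Phi\bigl(ab\sm p001\bigr)\Bigr).\]
As $b_\fp^{-1}K_\fp^\times b_\fp$ is the diagonal torus, $a\mapsto\Phi(ab)$ is a function on $\Pic(\cO_K)$, and $b\sm p001=\varpi b$ for some $\varpi\in K_\fp^\times$ of norm $p$. Substitute $a\varpi^{-1}$ for $a$ in the second term and use $\chi(\varpi)=\psi'(\fp)$.
\end{proof}

\subsection{Complex and $p$-adic $L$-functions}

We now state the results on $L$-functions that we quote. In this subsection all quadratic characters have conductor prime to $\fn$. For such a character $\psi'$, of conductor $\fc'$, put
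\[L_k^*(\psi')=\N(\fc')^{1/2}L(k/2,f_k,\psi').\]

\medskip\noindent
\textbf{(I) Interpolation} (\cite[Theorem 6.8]{Mo2}, \cite[\S5.1]{Mo1}). The function $k\mapsto L_p(k/2,k,\psi')$ is analytic near $2$. At the weights of Notation \ref{notation} it satisfies
\begin{equation}\label{interp}
L_p(k/2,k,\psi')=\omega_k\cdot\Bigl(1-\frac{\psi'(\fp)q^m}{\alpha_k}\Bigr)^2\N(\fc')^m\cdot\frac{\N(\fc')^{1/2}}{\mathfrak g(\psi')}\cdot L_k^*(\psi').
\end{equation}
Here $\mathfrak g(\psi')$ is the Gauss sum, so that $\mathfrak g(\psi')^2=\psi'_\infty(-1)\N(\fc')$. The factor $\omega_k$ collects the periods and gamma factors, and depends on $\psi'$ only through $\psi'_\infty$. In weight $2$,
\[L_p(1,2,\psi')=(1-\alpha\psi'(\fp))\,L^{\rm alg}(1,f,\psi'),\]
where $L^{\rm alg}(1,f,\psi')\in\Q(f)$ is $L(1,f,\psi')$ divided by a non-zero period. By Shimura's theorem \cite{Sh}, $L(1,f,\psi')\ne0$ implies $L(1,f^\sigma,\psi')\neq0$ for all conjugates $f^\sigma$.

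\medskip\noindent
\textbf{(II) Non-vanishing} (\cite[Theorem B]{FH}). If $\epsilon(f,\psi')=1$ and $\Sigma$ is a finite set of places, there is a quadratic character $\psi''$ that agrees with $\psi'$ at all places of $\Sigma$ and has $L(1,f,\psi'')\ne0$. The signs are given by the usual rule $\epsilon(f,\psi')=\psi'_\infty(-1)\psi'(\fn)\epsilon(f,1)$.

\medskip\noindent
\textbf{(III) Waldspurger's formula} (\cite[Theorem 1.8]{CST}). Let $(K,\chi)$ come from an admissible pair. Let $g$ be a newform of even parallel weight $w$, trivial character and level $\mathfrak m\fn^-$, where all primes dividing $\mathfrak m$ split in $K$. Let $\phi\neq0$ lie in the transfer of $g$ to $B$. Suppose that $\phi$ is fixed by $K_\infty^\times$ and by the adelic units of an Eichler order of level $\mathfrak m$ containing $\cO_K$. Then
\[\Bigl(\sum_{a\in\Pic(\cO_K)}\chi(a)\phi(a)\Bigr)^2=C(g)\,r_K\,\N(\fc'\fc'')^{1/2}\,(\phi,\phi)\,L(w/2,g/K,\chi).\]
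Here $(\phi,\phi)\ne0$ is the bilinear Petersson pairing, $C(g)\ne0$ depends only on $g$, and $r_K\in\Q^\times$ depends only on $K$.

\medskip\noindent
\textbf{(IV) The Gross--Zagier formula} (\cite{YZZ}, \cite[Theorem 1.5]{CST}). Let $(K,\chi)$ come from an admissible pair, with $\fp$ inert in $K$. Then $(L'(1,f^\sigma/K,\chi))_\sigma$ is a unit of $\Q(f)\otimes\C$ times the $\Q(f)\otimes\mathbb R$-valued N\'eron--Tate height of $P_\chi$. This height is totally positive when $P_\chi\ne0$. Hence, for each $\sigma$, we have $P_\chi\ne0$ if and only if $L'(1,f^\sigma/K,\chi)\ne0$.

\medskip\noindent
\textbf{(V) Ranks} (\cite[Theorem A]{Zh}, applied to $f\otimes\psi'$, whose level is exactly divisible by $\fp$). If $L(s,f,\psi')$ vanishes to order $r\le1$ at $s=1$, then $(A(F^{\psi'})\otimes\Q)_{\psi'}$ has dimension $r$ over $\Q(f)$.

\begin{lem}\label{wald}
There are constants $C_k$ such that, for every admissible pair,
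\[\Theta_k(\psi',\psi'')^2=C_k\,r_K\,\N(D)^m\,L_k^*(\psi')L_k^*(\psi'').\]
\end{lem}

\begin{proof}
Let $\phi$ be the right translate by $b$ of $\phi_{h_k^0,Q_{\delta,k}}$. By \eqref{conj} we have $a_\fp b_\fp Q_{\delta_0,k}=Q_{\delta,k}$, so $\Theta_k(\psi',\psi'')=\sum_a\chi(a)\phi(a)$. The form $\phi$ is fixed by $b\widehat R^\times b^{-1}$. The identity \eqref{conj} is algebraic, so it also holds in $B\otimes_\Q\C_p$. Hence $\phi$ is fixed by $K_\infty^\times$, and (III) applies with $g=f_k$.

In view of \eqref{artin}, it remains to show that $(\phi,\phi)/\N(D)^m$ is independent of the pair and of the choices made. At each real place $\sigma$, the element $\delta/\sqrt{-\sigma(D)}$ is a square root of $-1$ in Hamilton's quaternions, and all such roots are conjugate. Also $Q_{\delta,k}$ is homogeneous of the even degree $m$ in each component of $\delta$. So the vectors $\N(D)^{-m/2}Q_{\delta,k}$ all lie in one $B_\infty^\times$-orbit. The forms $\N(D)^{-m/2}\phi$ are therefore right translates of one another, and the Petersson pairing is invariant under translation.
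\end{proof}

\subsection{Proof of the main theorem}

\begin{thm}\label{main}
Let $\psi$ be a quadratic Hecke character of $F$, possibly trivial, of conductor prime to $\fn$, with $\psi(\fp)=\alpha$ and $\epsilon(f,\psi)=-1$.
\begin{enumerate}
\item The function $L_p(k/2,k,\psi)$ vanishes to order at least two at $k=2$. There are $P_\psi\in(A(F^\psi)\otimes\Q)_\psi$ and $l\in\Q(f)^\times$ with
\[\frac{d^2}{dk^2}L_p(k/2,k,\psi)\Big|_{k=2}=l\cdot\bigl(\logNorm_p^A(P_\psi)\bigr)^2.\]
\item We have $P_\psi\ne0$ if and only if $L'(1,A/F,\psi)\ne0$. In that case $L'(1,f^\sigma,\psi)\neq0$ for every $\sigma$, and $\dim_{\Q(f)}(A(F^\psi)\otimes\Q)_\psi=1$.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Two auxiliary characters.} We choose quadratic characters $\psi_1$ and then $\psi_2$, unramified at the primes dividing $\fn$, as follows.
\begin{itemize}
\item The character $\psi_1$ agrees with $\psi$ at the primes dividing $\fn^+$. It differs from $\psi$ at every real place and at every prime dividing $\fp\fn^-$. It is trivial at the primes where $\psi$ ramifies.
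\item The character $\psi_2$ agrees with $\psi$ at the real places and at the primes dividing $\fn^+\fn^-$. It differs from $\psi$ at $\fp$. It is trivial at the primes where $\psi_1$ ramifies.
\end{itemize}
Such characters exist by weak approximation. The parity condition on $\fn^-$ and the sign rule give $\epsilon(f,\psi_1)=\epsilon(f,\psi_2)=-\epsilon(f,\psi)=1$. By (II) we can therefore make the choices so that
\[L(1,f,\psi_1)\ne0,\qquad L(1,f,\psi_2)\ne0.\]
The pair $(\psi,\psi_1)$ is admissible. Denote its data by $K,\chi,D$; the prime $\fp$ is inert in $K$. The pair $(\psi_2,\psi_1)$ is admissible too. Denote its data by $K',D',Z'$; the prime $\fp$ splits in $K'$.

\medskip
\emph{The point.} The character $\chi$ is the restriction to $K$ of exactly two characters of $F$, namely $\psi$ and $\psi_1$. Hence
\[(A(H_K)\otimes\Q)_\chi=(A(F^\psi)\otimes\Q)_\psi\oplus(A(F^{\psi_1})\otimes\Q)_{\psi_1}.\]
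The last summand vanishes by (V). So $P_\psi:=P_\chi$ lies in the first.

\medskip
\emph{Proof of (1).} Since $\psi_2(\fp)=-\alpha$, Proposition \ref{split} and (I) give
\[\Theta_k(\psi_2,\psi_1)\to2\Phi(Z'),\qquad L_p(k/2,k,\psi_2)\to2L^{\rm alg}(1,f,\psi_2).\]
Both limits lie in $\Q(f)$, and the second is non-zero. The first is non-zero by \eqref{artin} and (III), applied to $g=f$, to $\mathfrak m=\fp\fn^+$, and to the right translate of $\Phi$ by the element $b$ attached to $K'$.

By Lemma \ref{wald} and \eqref{interp}, both sides of
\begin{equation}\label{cross}
\Theta_k(\psi_2,\psi_1)^2\,L_p(k/2,k,\psi)=\rho_k\,\Theta_k(\psi,\psi_1)^2\,L_p(k/2,k,\psi_2)
\end{equation}
are multiples of $C_k\,\omega_k\,L_k^*(\psi)L_k^*(\psi_1)L_k^*(\psi_2)$. The factor $\omega_k$ is the same on both sides because $\psi$ and $\psi_2$ agree at the real places. Comparing the remaining factors, we see that \eqref{cross} holds with
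\[\rho_k=\pm\frac{r_{K'}}{r_K}\Bigl(\frac{\N(D')\,\N(\fc)}{\N(D)\,\N(\fc_2)}\Bigr)^m\Bigl(\frac{1-\alpha q^m/\alpha_k}{1+\alpha q^m/\alpha_k}\Bigr)^2.\]
Here $\fc,\fc_2$ are the conductors of $\psi,\psi_2$, and the sign, which comes from the Gauss sums, is independent of $k$. The four norms are $p$-adic units, so $\rho_k\to\rho:=\pm r_{K'}/r_K\in\Q^\times$.

Divide \eqref{cross} by $(k-2)^2$ and apply Theorem \ref{inert}. Along our sequence of weights,
\[\lim_{k\to2}\frac{L_p(k/2,k,\psi)}{(k-2)^2}=\frac l2\,\bigl(\logNorm_p^A(P_\psi)\bigr)^2,\qquad l:=\frac{\rho\,[F:\Q]^2\,L^{\rm alg}(1,f,\psi_2)}{\Phi(Z')^2}\in\Q(f)^\times.\]
The function $L_p(k/2,k,\psi)$ is analytic near $2$. Since the limit exists, the function vanishes to order at least two, and the limit is half its second derivative.

\medskip
\emph{Proof of (2).} All the $L(s,f^\sigma,\psi)$ vanish at $s=1$, by the sign of $L(s,f,\psi)$ and Shimura's theorem. So \eqref{artin} gives
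\[L'(1,f^\sigma/K,\chi)=L'(1,f^\sigma,\psi)\,L(1,f^\sigma,\psi_1),\]
and the last factor is non-zero by (I). By (IV), for each $\sigma$ we have $P_\psi\ne0$ if and only if $L'(1,f^\sigma,\psi)\ne0$. The statement on the dimension then follows from (V).
\end{proof}

\begin{thebibliography}{YZZ}

\bibitem[BD1]{BD1} M.~Bertolini and H.~Darmon, \emph{Hida families and rational points on elliptic curves}, Invent. Math. \textbf{168} (2007), 371--431.

\bibitem[BD2]{BD2} M.~Bertolini and H.~Darmon, \emph{Heegner points, $p$-adic $L$-functions, and the Cerednik--Drinfeld uniformization}, Invent. Math. \textbf{131} (1998), 453--491.

\bibitem[BC]{BC} J.-F.~Boutot and H.~Carayol, \emph{Uniformisation $p$-adique des courbes de Shimura: les th\'eor\`emes de \v Cerednik et de Drinfeld}, Ast\'erisque \textbf{196--197} (1991), 45--158.

\bibitem[CST]{CST} L.~Cai, J.~Shu and Y.~Tian, \emph{Explicit Gross--Zagier and Waldspurger formulae}, Algebra Number Theory \textbf{8} (2014), 2523--2572.

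\bibitem[Da]{Da} S.~Dasgupta, \emph{Stark--Heegner points on modular Jacobians}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{38} (2005), 427--469.

\bibitem[Em1]{Em1} M.~Emerton, \emph{$p$-adic $L$-functions and unitary completions of representations of $p$-adic reductive groups}, Duke Math. J. \textbf{130} (2005), 353--392.

\bibitem[Em2]{Em2} M.~Emerton, \emph{On the interpolation of systems of eigenvalues attached to automorphic Hecke eigenforms}, Invent. Math. \textbf{164} (2006), 1--84.

\bibitem[FH]{FH} S.~Friedberg and J.~Hoffstein, \emph{Nonvanishing theorems for automorphic $L$-functions on $\GL(2)$}, Ann. of Math. (2) \textbf{142} (1995), 385--423.

\bibitem[GR]{GR} L.~Gehrmann and G.~Rosso, \emph{Big principal series, $p$-adic families and $L$-invariants}, arXiv:2005.12799.

\bibitem[HM]{HM} V.~Hern\'andez and S.~Molina, \emph{Plectic points and Hida--Rankin $p$-adic $L$-functions}, arXiv:2202.12573.

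\bibitem[Is]{Is} I.~Ishikawa, \emph{Integrals on $p$-adic upper half planes and Hida families over totally real fields}, Osaka J. Math. \textbf{53} (2016), 1089--1124. Section numbers refer to arXiv:1409.8584.

\bibitem[Mo1]{Mo1} C.~P.~Mok, \emph{Heegner points and $p$-adic $L$-functions for elliptic curves over certain totally real fields}, Comment. Math. Helv. \textbf{86} (2011), 867--945.

\bibitem[Mo2]{Mo2} C.~P.~Mok, \emph{The exceptional zero conjecture for Hilbert modular forms}, Compos. Math. \textbf{145} (2009), 1--55.

\bibitem[Sh]{Sh} G.~Shimura, \emph{The special values of the zeta functions associated with Hilbert modular forms}, Duke Math. J. \textbf{45} (1978), 637--679.

\bibitem[Va]{Va} Y.~Varshavsky, \emph{$p$-adic uniformization of unitary Shimura varieties II}, J. Differential Geom. \textbf{49} (1998), 75--113.

\bibitem[YZZ]{YZZ} X.~Yuan, S.~Zhang and W.~Zhang, \emph{The Gross--Zagier formula on Shimura curves}, Ann. of Math. Studies \textbf{184}, Princeton University Press, 2013.

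\bibitem[Zh]{Zh} S.~Zhang, \emph{Heights of Heegner points on Shimura curves}, Ann. of Math. (2) \textbf{153} (2001), 27--147.

\end{thebibliography}

\end{document}
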